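# Consistent Welfare Weights Require Either Utility Levels or Income Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sher (2024) showed that generalized social marginal welfare weights produce preference cycles unless they have a utilitarian structure. His weights depend only on a person's own situation. I characterize consistency when weights may depend on the whole tax schedule, the whole allocation, everyone's utility, and behavioral responses of any finite order. Such weights avoid constant-revenue cycles in every Mirrlees economy if and only if they come from a Bergson–Samuelson social welfare function. Without income effects, consistent weights computed from sufficient statistics can therefore depend only on observable characteristics, income rank, and revenue. With income effects, no weights computed from sufficient statistics are consistent. I also show that, without income effects, rank weights remain consistent under arbitrary preference heterogeneity, where they need not have a utilitarian structure, and I find the exact condition that replaces Sher's in that setting. (*JEL* D60, D63, D71, H21)

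## 1 Introduction

Much of modern public finance evaluates a tax reform in two steps. Behavioral elasticities determine whether the reform balances the budget, and welfare weights determine whether the gains outweigh the losses. Saez and Stantcheva (2016) proposed choosing the weights directly, to express whatever ethical view one holds. Together with the sufficient statistics method (Chetty 2009), this promises policy evaluation that needs neither a social objective nor a measure of anyone's utility.

Sher (2024) identified a difficulty. Suppose that a person's weight is a function of her own consumption, income, and characteristics, and that utility is quasilinear. If the weight varies along her indifference curves, the implied comparisons of tax policies contain a cycle. Sher calls weights that do not vary in this way *structurally utilitarian*.

This leaves two questions open. First, many ethical views are comparative. Relative poverty and equality of opportunity make one person's claim depend on the situation of others, and Sher notes that such weights lie outside his framework. Could dependence on the whole distribution, or on elasticities, restore consistency? Second, his theorem for a common tax schedule assumes single crossing, whereas Saez and Stantcheva allow people to differ in many dimensions. Does the theorem hold in their setting?

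I answer both questions. A *weighting rule* assigns weights on the basis of the entire tax policy and everyone's income, consumption, utility, and behavioral responses. I require only that the rule be smooth and locally bounded. It is *consistent* if no path of strictly desirable, budget-neutral reforms returns to its starting point.

> **Welfare Weights Characterization Theorem.** *A weighting rule is consistent in every Mirrlees economy if and only if, at each level of revenue, it is the normalized gradient of a Bergson–Samuelson social welfare function. Among rules that use only sufficient statistics, the consistent ones under quasilinear utility are exactly those that weight people by observable group and income rank within the group. If income effects are allowed, none is consistent.*

The precise statements are Theorem 3 and Corollary 1 in Section 5, and Theorem 4 and Corollary 2 in Section 6. Thus no way of using the income distribution and the elasticities allows one to favor people consistently according to the *level* of their income, consumption, or taxes.

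The answer to the second question is negative. Under quasilinear utility, rank weights maximize an explicit objective however heterogeneous preferences are (Theorem 1). When reforms reorder people, these weights need not be structurally utilitarian, and their objective need not be a social welfare function of anyone's actual utility. With general heterogeneity, the exact requirement on weights of Sher's form is that they be structurally utilitarian *on average* among people with the same marginal rate of substitution (Theorem 2).

Section 7 relates these results to earlier work. All proofs are in the Appendix.

## 2 Model

### 2.1 Agents and taxes

Incomes lie in $Z=[0,\bar z]$. There is a finite set $X$ of **observable groups**, with population shares $\pi_x>0$. A **tax policy** is a smooth function $T:X\times Z\to\mathbb R$ with $T'<1$. Primes denote derivatives with respect to income. When $X$ is a singleton, everyone faces the same schedule.

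An **economy** consists of a compact metric space $I$ of agents, a probability measure $\mu$ on $I$, a continuous assignment $i\mapsto x_i$ of agents to groups with the given shares, and cost functions $v_i$. Each $v_i$ is smooth, with $v_i'>0$ and $v_i''>0$. The function $v_i(z)$ and its derivatives are jointly continuous in $(i,z)$. Until Section 6, agent $i$'s utility is $c-v_i(z)$, where $c=z-T_i(z)$ and $T_i=T(x_i,\cdot)$.

A policy is **single-peaked** if each agent has an income $z_i$ such that $1-T_i'(z)-v_i'(z)$ is positive for $z<z_i$ and negative for $z>z_i$. All convex schedules are single-peaked. The policy is **regular** if, in addition, each $z_i$ is interior and $T_i''(z_i)+v_i''(z_i)>0$. By compactness, small smooth perturbations preserve regularity. At a regular policy, write

$$
u_i=z_i-T_i(z_i)-v_i(z_i),\qquad \tau_i=T_i'(z_i),\qquad e_i=\frac1{T_i''(z_i)+v_i''(z_i)}
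$$

for utility, the marginal tax rate, and the behavioral response. Revenue is $R=\int T_i(z_i)\,d\mu$.

### 2.2 Reforms and cycles

A **reform** is a smooth function $\varphi$ on $X\times Z$. Let $\hat\varphi_i=\varphi_i(z_i)$ be its direct effect on $i$'s tax bill. Let $\delta_\varphi$ denote the derivative along $T+\theta\varphi$ at $\theta=0$. At a regular policy,

$$
\delta_\varphi u_i=-\hat\varphi_i,\qquad \delta_\varphi z_i=-e_i\varphi_i'(z_i),\qquad dR(\varphi)=\int(\hat\varphi+\tau\,\delta_\varphi z)\,d\mu. \tag{1}
$$

Write $\langle f,h\rangle=\int fh\,d\mu$. Given positive weights $g=(g_i)$, which vary with the policy, the **social cost** of a reform is $\omega(\varphi)=\langle g,\hat\varphi\rangle$. Saez and Stantcheva deem a budget-neutral reform desirable if its social cost is negative.

**Definition 1.** A **cycle** is a smooth closed path $(T^\theta)$ of regular policies along which revenue is constant and $\omega(\partial_\theta T^\theta)<0$ for every $\theta$. Weights are **consistent** in an economy if they have no cycle.

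By Sher's global improvement principle, a cycle ranks a policy strictly above itself. Whenever I establish consistency, I exhibit an objective. This also excludes cycles of Sher's form, which mix strict preference with indifference.

Call a reform **neutral** if $\omega(\varphi)=dR(\varphi)=0$. On a finite-dimensional family of policies, $\omega$ is a differential one-form. Differentiating $\omega(\psi)$ in the direction $\varphi$ and antisymmetrizing gives

$$
d\omega(\varphi,\psi)=\langle\delta_\varphi g,\hat\psi\rangle-\langle\delta_\psi g,\hat\varphi\rangle+\int g\,(\psi'\delta_\varphi z-\varphi'\delta_\psi z)\,d\mu. \tag{2}
$$

Under quasilinearity, the last integral vanishes by (1). The next lemma adapts the classical link between cycles and integrability (Ville 1951; Hurwicz and Richter 1979).

**Lemma 1.** *Let weights vary smoothly with the policy. If $\omega\wedge d\omega\wedge dR\ne0$ at a regular policy $T$ in some finite-dimensional family, there are cycles arbitrarily close to $T$. Hence, if weights are consistent and $\omega$ and $dR$ are linearly independent at $T$, then*

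$$
d\omega(\varphi,\psi)=0\quad\text{for all neutral }\varphi,\psi. \tag{3}
$$

I call (3) **reciprocity**.

## 3 Rank weights

### 3.1 An objective under arbitrary heterogeneity

Let $a$ be a positive continuous function on $X\times[0,1]$. **Rank weights** assign $a(x,r)$ to whoever currently has rank $r$ in the income distribution of group $x$. Agents tied at a mass point receive the average over the ranks they occupy. If $Q_T(x,r)$ is the $r$-th income quantile of group $x$, then

$$
\omega(\varphi)=\sum_x\pi_x\int_0^1a(x,r)\,\varphi(x,Q_T(x,r))\,dr.
$$

Reforms generally change who holds each rank. To find an objective, define a fictitious **quantile agent** for each $x$ and $r\in(0,1)$. Her marginal cost of earning $z$ is

$$
s_{x,r}(z)=\max\{s:\ \mu(v_i'(z)\ge s\mid x_i=x)\ge r\}.
$$

Her indirect utility, and the weighted sum of these utilities, are

$$
u^*_{x,r}(T)=\max_z\Big[z-T(x,z)-\int_0^zs_{x,r}(t)\,dt\Big],\qquad W_a(T)=\sum_x\pi_x\int_0^1a(x,r)\,u^*_{x,r}(T)\,dr.
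$$

**Theorem 1.** *In every economy, and along every smooth path of single-peaked policies,*

$$
\frac{d}{d\theta}W_a(T^\theta)=-\omega(\partial_\theta T^\theta).
$$

*So rank weights are consistent. Moreover, let $T$ and $\tilde T$ be single-peaked. If everyone weakly prefers $\tilde T$, and every income earned in a group under $T$ is also earned in that group under $\tilde T$, then $W_a(\tilde T)\ge W_a(T)$.*

### 3.2 A detailed example

Let there be one group and let $\bar z=10$. Agents $i=(i_1,i_2,i_3)$ are uniformly distributed on the unit sphere. Set

$$
\xi_i(z)=i_1\cos z+i_2\sin z,\qquad v_i(z)=\int_0^z\frac{2+2t+\xi_i(t)}{10}\,dt,\qquad g_i(c,z)=1+\frac{\xi_i(z)}2.
$$

These weights are smooth, positive, and of Sher's form. They vary along indifference curves, so they are not structurally utilitarian.

For each $z$, $\xi_i(z)$ is uniform on $[-1,1]$. An agent who earns $z$ under a regular policy therefore has rank $r=(1-\xi_i(z))/2$, and her weight is $3/2-r$. By Theorem 1, the weights are consistent. Thus Sher's theorem does not extend beyond single crossing.

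The example also shows why Theorem 1 has a support condition. Fix a common tax payment. Every agent is indifferent between earning $4-\pi$ and earning $4+\pi$, because the cost difference is $2\pi$ for all $i$. The weighted utility of the quantile agents is lower at the second income, by

$$
\frac{2\pi}{10}\int_0^1\Big(\frac32-r\Big)(1-2r)\,dr=\frac\pi{30}.
$$

Reduce the second income slightly. Every actual agent now strictly prefers it, while the objective still favors the first. Sharply convex regular schedules with equal revenue approximate the two allocations. Hence no Paretian social welfare function represents the ordering $W_a$ in this economy.

## 4 Structural utilitarianism on average

I now find all consistent weights of Sher's form in a given economy. Let there be one group. Let $g_i(c,z)$ be positive and smooth in $(c,z)$, and let it and its derivatives be jointly continuous in $(i,c,z)$. The derivative of the weight along $i$'s indifference curve is

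$$
\kappa_i(c,z)=\partial_zg_i(c,z)+v_i'(z)\,\partial_cg_i(c,z).
$$

Structural utilitarianism says that $\kappa$ vanishes.

**Definition 2.** Weights are **structurally utilitarian on average** if, for all $c$, all interior $z$, and all $s>0$,

$$
\bar\kappa(c,z,s):=\int_{\{i:\ v_i'(z)>s\}}\kappa_i(c,z)\,d\mu=0.
$$

Equivalently, $\kappa_i(c,z)$ has mean zero conditional on $v_i'(z)$.

**Theorem 2.** *Suppose that $v_i'(z)$ has an atomless distribution for each interior $z$. The following are equivalent:*

1. *The weights are consistent.*
2. *The weights are structurally utilitarian on average.*
3. *There is a function $W$ on regular policies such that $\frac d{d\theta}W(T^\theta)=-\omega(\partial_\theta T^\theta)$ along every smooth path.*

Under single crossing, $v_i'(z)$ identifies $i$, and the second condition becomes structural utilitarianism. So, on a bounded income range, Theorem 2 contains Sher's characterization as a special case.

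## 5 The main theorem

### 5.1 Additional assumptions

A **Mirrlees economy** has agents $i=(x,r)\in X\times[0,1]$, with $r$ uniform in each group. Costs are smooth in $(r,z)$ and satisfy single crossing: $\partial_rv_i'(z)<0$. At a regular policy, $\partial_rz_i>0$, so $r$ is income rank. Asking for consistency only in these economies makes the necessity results stronger.

Fix any integer $k\ge2$. The **state** produced by a regular policy is

$$
d=(T,z,u,w),\qquad w=(w^2,\dots,w^k),\qquad w_i^j=v_i^{(j)}(z_i).
$$

Here $z$, $u$, and $w^j$ are profiles, that is, smooth functions on $I$. The state determines everyone's consumption and taxes, and also revenue. Knowing $w$ amounts to knowing the responses $e_i$ and their higher-order counterparts.

In any state, incomes are interior, $\partial_rz>0$, and $w_i^2>\max\{0,-T_i''(z_i)\}$. Lemma A.1 shows that there are no other restrictions.

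**Definition 3.** A **weighting rule** assigns to each state $d$ a positive profile $g(d)$, normalized to have mean one, and satisfies two conditions.

- **Smoothness.** Along every smooth finite-dimensional family of states, $g_i(d^\theta)$ is smooth in $(i,\theta)$.
- **Local boundedness.** For each state, one constant bounds the weights at all states obtained from it by a sufficiently small uniform change in the income profile.

A **sufficient statistics rule** is a weighting rule that does not depend on $u$.

There is no separability or anonymity requirement. Weights may depend on fixed characteristics attached to $i$, on means, quantiles, or inequality indices of any profile, and on taxes at incomes that nobody earns. They may also depend in a bounded way on income densities. Sher's weights, once normalized, are a special case.

### 5.2 Statement of the theorem

Say that a rule **arises from a Bergson–Samuelson social welfare function** if it has the form $g(u;R)$ and, for each $R$, there are functions $W_R(u)$ and $\lambda_R(u)>0$ such that

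$$
\frac d{d\theta}W_R(u^\theta)=\lambda_R(u^\theta)\,\langle g(u^\theta;R),\partial_\theta u^\theta\rangle \tag{4}
$$

along every smooth path of utility profiles. Because weights are positive, $W_R$ is strictly increasing. It need not be additive. Dependence on $R$ is unrestricted, apart from smoothness, since policies with different revenues are never compared.

**Theorem 3.** *A weighting rule is consistent in every Mirrlees economy if and only if it arises from a Bergson–Samuelson social welfare function.*

If the rule does not use $u$, the form $g(u;R)$ leaves only $i$ and $R$. Together with Theorem 1, this gives the following.

**Corollary 1.** *A sufficient statistics rule is consistent in every Mirrlees economy if and only if it assigns rank weights $a(x,r;R)$. These weights are then consistent in every economy, whatever the dimension of heterogeneity.*

Group and within-group rank are the two variables on which Roemer's (1998) theory of equality of opportunity is built. Here they are singled out by consistency alone.

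### 5.3 Proof sketch

The proof has four steps.

1. *Responses.* Economies with the same state can differ in how responses change as incomes move. Comparing reciprocity across them shows that the total weight below a rank can depend only on responses near that rank. Since cumulative weight is increasing in rank, splicing two response profiles together shows that it cannot depend on responses at all.
2. *Incomes.* Comparing economies with different elasticities gives a similar localization for incomes, at fixed revenue. A second splicing argument uses local boundedness to remove dependence on incomes.
3. *Taxes.* Once incomes can be moved without changing the weights, reciprocity removes dependence on the schedule.
4. *Utilities.* What remains of reciprocity is an integrability condition on $g(u;R)$. Positivity of the weights allows global integration.

### 5.4 An application: relative poverty

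Theorem 3 supplies a cycle in some economy. For rules of the usual kind, that economy need not be special. Call a change $n$ in the income profile **revenue-preserving** if $\langle\tau,n\rangle=0$. Write $D_zg[n]$ for the derivative of the rule in that direction.

**Proposition 1.** *Let a rule be independent of $w$. Fix $(T,z,u)$ with nonzero marginal tax rates at the bottom and top of each group. Suppose that, for some $C$, $\|D_zg[n]\|_\infty\le C\|n\|_\infty$ for all $n$, and that $D_zg[n]\neq0$ for some revenue-preserving $n$. Then, for a uniformly open and dense set of the feasible response profiles $e$, every Mirrlees economy matching $(T,z,u,e)$ has cycles arbitrarily close to $T$.*

For example, let weights be proportional to $f(c_i-\frac12\int c\,d\mu)$, where $f$ is smooth and positive. They express concern for poverty relative to half of mean consumption. Suppose that $f'\ne0$ for a short interval of agents. A nonzero $n$ supported there, with $\langle\tau,n\rangle=\langle1,n\rangle=0$, leaves the poverty line fixed and changes relative weights. So Proposition 1 yields cycles near the observed tax system for generic elasticities.

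## 6 Generalization to non-quasilinear preferences

In a **general Mirrlees economy**, utility $U_i(c,z)$ is smooth in $(c,z,r)$, with $\partial_cU_i>0$. The marginal rate of substitution $S=-\partial_zU/\partial_cU$ satisfies

$$
S>0,\qquad S_z+SS_c>0,\qquad S_r<0.
$$

Thus indifference curves are increasing and strictly convex, and single crossing holds. Regularity is defined with $S_i(z-T_i(z),z)$ in place of $v_i'(z)$.

The state now records $T$, $z$, and all derivatives of each $U_i$ up to order $k$ at the chosen bundle. These include utility $u_i$ and the marginal utility of consumption $p_i$. Definition 3 applies in the coordinates given in Appendix A.6.

**Theorem 4.** *A weighting rule is consistent in every general Mirrlees economy if and only if*

$$
g_i=\frac{p_i\,g_i^0(u;R)}{\langle p,g^0(u;R)\rangle},
$$

*where $g^0$ arises from a Bergson–Samuelson social welfare function.*

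In this setting, a sufficient statistics rule is one that is unaffected by increasing transformations of individual utilities, since these leave behavior unchanged. Replacing $U_i$ by $u_i+\lambda_i(U_i-u_i)$, with $\lambda_i>0$, changes $p$ arbitrarily while preserving $u$ and $R$. So Theorem 4 has the following consequence.

**Corollary 2.** *No sufficient statistics rule is consistent in every general Mirrlees economy. This holds even if the rule uses compensated responses and income effects of any finite order.*

## 7 Discussion

### 7.1 Related literature

Sher (2024) is the closest antecedent. I take from him the passage from local to global comparisons and the requirement that cycles hold revenue constant. I also follow him in exploiting a nonzero marginal tax rate at the end of the income distribution.

Fleurbaey and Maniquet (2018) argued informally that directly chosen weights must rest on a social welfare function. Theorems 3 and 4 prove a general version of that claim. Kaplow and Shavell (2001) begin with a social objective and derive welfarism from the Pareto principle. Here the existence of the objective is part of the conclusion.

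Simula and Trannoy (2022) study optimal taxation with rank-dependent objectives when ranks do not change. The quantile agents of Theorem 1 come from demand analysis. Hausman and Newey (2016) use the observational equivalence between heterogeneous two-good demands and quantile demands. Blomquist, Kumar, Liang, and Newey (2015) obtain a related dimension reduction for nonlinear taxes. Theorem 1 is a normative application of this idea.

Corollary 2 is in the tradition of Scitovsky's (1941) reversals, which concern one particular criterion. Fleurbaey, Suzumura, and Tadenuma (2005) study how much information about indifference curves Arrovian aggregation requires. Eden and Mota Freitas (2023) derive strong restrictions from Pareto and anonymity in incomes. Both papers take a social preference relation as given.

### 7.2 The scope of the results

Theorems 3 and 4 require one rule to work across economies. This is the relevant requirement for a method that is to be applied before elasticities are known. Theorem 2 and Proposition 1 give conclusions for particular economies. All the results concern single-peaked policies, so they exclude jumps between distant incomes. Rules that use preference information far from the chosen bundle, other than through utility levels, are not covered by Theorems 3 and 4.

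Local boundedness cannot be dropped. With one group, take a smooth $f$ with $0<f<1$ and $f'>0$, and let

$$
g_r=\partial_r\big[r+r(1-r)f(z_r)\big].
$$

These weights are positive and have mean one, but they become arbitrarily large where the income density is small. The share of agents earning at most $z$ is $\mu\{v_i'(z)\ge1-T'(z)\}$. Hence the cumulative weight at $z$ has the form $F(z,T'(z))$, and

$$
\omega(\varphi)=\varphi(\bar z)-\int_ZF(z,T'(z))\,\varphi'(z)\,dz.
$$

This is the derivative of a function of $T$, so these weights are consistent.

### 7.3 Ways forward

The results leave two options within this framework. One can make interpersonal comparisons of well-being and adopt a social welfare function. Ethical views then enter through the choice of utility indices and of $W_R$. Alternatively, where income effects are negligible, one can attach weights to ranks within observable groups. This needs no utility measurement and tolerates any preference heterogeneity. Its cost is that it evaluates positions in the income distribution, and so can conflict with unanimous preference between policies under which different ranges of income are earned.

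## References

Blomquist, S., A. Kumar, C.-Y. Liang, and W. K. Newey (2015). "Individual Heterogeneity, Nonlinear Budget Sets, and Taxable Income." CESifo Working Paper 5320.

Chetty, R. (2009). "Sufficient Statistics for Welfare Analysis: A Bridge between Structural and Reduced-Form Methods." *Annual Review of Economics* 1, 451–488.

Debreu, G. (1972). "Smooth Preferences." *Econometrica* 40, 603–615.

Eden, M., and L. Mota Freitas (2023). "Income Anonymity." Working paper.

Fleurbaey, M., and F. Maniquet (2018). "Optimal Income Taxation Theory and Principles of Fairness." *Journal of Economic Literature* 56, 1029–1079.

Fleurbaey, M., K. Suzumura, and K. Tadenuma (2005). "Arrovian Aggregation in Economic Environments: How Much Should We Know about Indifference Surfaces?" *Journal of Economic Theory* 124, 22–44.

Hausman, J. A., and W. K. Newey (2016). "Individual Heterogeneity and Average Welfare." *Econometrica* 84, 1225–1248.

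Hurwicz, L., and M. K. Richter (1979). "Ville Axioms and Consumer Theory." *Econometrica* 47, 603–619.

Kaplow, L., and S. Shavell (2001). "Any Non-welfarist Method of Policy Assessment Violates the Pareto Principle." *Journal of Political Economy* 109, 281–286.

Roemer, J. E. (1998). *Equality of Opportunity*. Harvard University Press.

Saez, E., and S. Stantcheva (2016). "Generalized Social Marginal Welfare Weights for Optimal Tax Theory." *American Economic Review* 106, 24–45.

Scitovsky, T. (1941). "A Note on Welfare Propositions in Economics." *Review of Economic Studies* 9, 77–88.

Sher, I. (2024). "Generalized Social Marginal Welfare Weights Imply Inconsistent Comparisons of Tax Policies." *American Economic Review* 114, 3551–3577. arXiv:2102.07702.

Simula, L., and A. Trannoy (2022). "Gini and Optimal Income Taxation by Rank." *American Economic Journal: Economic Policy* 14, 352–379.

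Ville, J. (1951). "The Existence-Conditions of a Total Utility Function." *Review of Economic Studies* 19, 123–128.

## Appendix: Proofs of results stated in the main text

### A.1 Proof of Lemma 1

The level set of $R$ through $T$ is a manifold on which $\omega\wedge d\omega\ne0$ at $T$. It contains a three-dimensional submanifold through $T$ with the same property. By Darboux's theorem for contact forms, this submanifold has local coordinates centered at $T$ in which

$$
\omega=d\theta_3+\theta_1d\theta_2-\theta_2d\theta_1.
$$

Along $(\varepsilon\cos t,-\varepsilon\sin t,0)$, the social cost is $-\varepsilon^2$. This path is a cycle.

For (3), add to $\varphi$ and $\psi$ two reforms dual to $\omega$ and $dR$. On these four reforms, $\omega\wedge dR\wedge d\omega$ equals $d\omega(\varphi,\psi)$. $\square$

### A.2 Proof of Theorem 1

Fix $(x,r)$, write $Q=Q_T(x,r)$, and measure masses within group $x$. The function $s_{x,r}$ is Lipschitz, because the $v_i'$ are uniformly Lipschitz.

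Suppose that $z<Q$. Every agent with $v_i'(z)\ge1-T'(x,z)$ earns at most $z$, so these agents have mass less than $r$. Thus $s_{x,r}(z)<1-T'(x,z)$.

Suppose that $z>Q$. The agents earning at most $Q$ form a compact set of mass at least $r$, on which $v_i'(z)>1-T'(x,z)$. Thus $s_{x,r}(z)>1-T'(x,z)$.

So $Q$ is the quantile agent's unique optimum. The envelope theorem gives

$$
\frac d{d\theta}u^*_{x,r}(T^\theta)=-(\partial_\theta T^\theta)(x,Q_{T^\theta}(x,r)).
$$

These derivatives are locally bounded, uniformly in $r$, so they may be integrated against $a$. This proves the first claim.

For the second, let $z$ be $i$'s income under $\tilde T$. Then

$$
z-\tilde T_i(z)-v_i(z)=u_i(\tilde T)\ge u_i(T)\ge z-T_i(z)-v_i(z).
$$

So $\tilde T\le T$ at every income earned under $\tilde T$, and in particular at every $Q_T(x,r)$. Every quantile agent therefore weakly prefers $\tilde T$. $\square$

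### A.3 Proof of Theorem 2

That 3 implies 1 is immediate.

**2 implies 3.** Put $c(z)=z-T(z)$ and define

$$
W(T)=\int_I\Big[\int_0^{c(\bar z)}g_i(t,\bar z)\,dt+\int_{z_i}^{\bar z}g_i(c(z),z)\big(v_i'(z)-c'(z)\big)\,dz\Big]d\mu.
$$

Differentiate the bracket in the direction $\varphi$. The movement of $z_i$ contributes nothing, by the first-order condition. Integrating the term $g_i\varphi'$ by parts leaves

$$
-g_i(c(z_i),z_i)\,\varphi(z_i)-\int_{z_i}^{\bar z}\kappa_i(c(z),z)\,\varphi(z)\,dz.
$$

Since $z>z_i$ if and only if $v_i'(z)>c'(z)$, Fubini's theorem gives

$$
dW(\varphi)=-\omega(\varphi)-\int_Z\bar\kappa(c(z),z,c'(z))\,\varphi(z)\,dz=-\omega(\varphi).
$$

**1 implies 2.** By (1), $\delta_\varphi g_i=-\hat\varphi_i\,\partial_cg_i-\kappa_ie_i\varphi'(z_i)$. Hence

$$
d\omega(\varphi,\psi)=\int_Z(\varphi\psi'-\varphi'\psi)\,d\nu_T,
$$

where the signed measure $\nu_T$ is the image of $\kappa_ie_i\,d\mu$ under $i\mapsto z_i$. It has no atoms, because all agents earning $z$ have the same $v_i'(z)$.

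Suppose that $\nu_T\neq0$. Then three disjoint open intervals meet its support. Every test function on an interval is a difference of squares of test functions. So each of these intervals supports a smooth $\varphi_j$ with

$$
d\omega(\varphi_j,z\varphi_j)=\int\varphi_j^2\,d\nu_T\ne0.
$$

Thus $d\omega$ has rank six on the span of the reforms $\varphi_j$ and $z\varphi_j$. Add the constant reform, for which $dR=1$, and restrict this seven-parameter family to the level set of revenue. Restriction to a hypersurface lowers the rank by at most two. So, on that hypersurface, $d(\omega\wedge d\omega)=d\omega\wedge d\omega\ne0$ at $T$. It follows that $\omega\wedge d\omega\neq0$ at nearby points, and Lemma 1 gives a cycle. Therefore $\nu_T=0$ for every regular $T$.

Now fix $c^*$, an interior $z^*$, and $s^*>0$. Choose a smooth concave function $c_0$ with

$$
c_0(z^*)=c^*,\quad c_0'(z^*)=s^*,\quad c_0'(0)>\max_iv_i'(0),\quad 0<c_0'(\bar z)<\min_iv_i'(\bar z).
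$$

For small $t$, the consumption schedule $c_t(z)=c_0(z)+t(z-z^*)$ defines a regular policy, and $\partial_tz_i=e_i$. Agent $i$ earns $z$ when $t$ equals $t_i(z):=v_i'(z)-c_0'(z)$.

Integrate the identity $\nu_T=0$ over $t\in[t_0,t_1]$, for small $t_0<t_1$, and change variables from $t$ to $z$ for each agent. For almost every $z$, this gives

$$
\int_{\{i:\ t_0<t_i(z)\le t_1\}}\kappa_i\big(c_{t_i(z)}(z),z\big)\,d\mu=0.
$$

The left side is continuous at interior $z$, by atomlessness and dominated convergence. Evaluating it at $z^*$ gives $\bar\kappa(c^*,z^*,s^*+t_0)=\bar\kappa(c^*,z^*,s^*+t_1)$. So $\bar\kappa$ is locally constant in $s>0$. It vanishes for large $s$, and hence for all $s>0$. $\square$

### A.4 Proof of Theorem 3

Sufficiency follows from (1) and (4): $W_R$ would increase strictly around a cycle. For necessity, assume that the rule is consistent in every Mirrlees economy.

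#### A.4.1 Preliminaries

Smoothness implies that directional derivatives $Dg$ exist and are linear in the direction. They have mean zero, by the normalization. They also obey the chain rule: write a smooth path as $d^\theta=d^0+\theta q^\theta$, and apply smoothness to the two-parameter family $d^0+tq^\theta$.

**Lemma A.1.** *Let $(T,z,u,w)$ satisfy the restrictions in Section 5.1, and let $w^{k+1}$ be any profile. There is a Mirrlees economy in which $T$ is regular, produces this state, and gives $v_i^{(k+1)}(z_i)=w_i^{k+1}$.*

*Proof.* Let $\tilde v_i$ be the Taylor polynomial at $z_i$ with value $z_i-T_i(z_i)-u_i$, slope $1-\tau_i$, and the prescribed higher derivatives. Near the graph $\{(z_i,i)\}$, put $\tilde\sigma=\log[\tilde v_i'/(1-T_i')]$. This function vanishes on the graph. There it satisfies

$$
\sigma_z>\max\Big\{0,\frac{T''}{1-T'}\Big\},\qquad\sigma_r<0, \tag{A.1}
$$

because $\tilde\sigma_z=(w^2+T'')/(1-T')$ and $\tilde\sigma_r=-\tilde\sigma_z\,\partial_rz_i$.

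Extend $\tilde\sigma$ smoothly from a neighborhood of the graph to $Z\times I$. Choose $\delta>0$ so that (A.1) holds when $|z-z_i|\le\delta$. Let $\sigma=\tilde\sigma+h(z-z_i)$, where $h$ is smooth, nondecreasing, and zero near $0$. If $h'(t)$ is large enough for $|t|\ge\delta$, then (A.1) holds everywhere.

Define $v_i'=(1-T_i')\exp\sigma$, with $v_i(z_i)=\tilde v_i(z_i)$. The inequalities (A.1) give regularity, convexity, and single crossing. Also, $v_i=\tilde v_i$ near $z_i$. $\square$

Every profile equals $\hat\varphi$ for some reform $\varphi$, and neutrality depends only on $\hat\varphi$. Put $m=e/\partial_rz>0$. Then $\delta_\varphi z=-m\,\partial_r\hat\varphi$, and

$$
dR(\varphi)=\int(\hat\varphi-\tau m\,\partial_r\hat\varphi)\,d\mu=\int\big(1+\partial_r(\tau m)\big)\hat\varphi\,d\mu-\sum_x\pi_x\big[\tau m\hat\varphi\big]_{r=0}^{r=1}. \tag{A.2}
$$

Call a state **nondegenerate** if $\tau\ne0$ at all endpoints $(x,0)$ and $(x,1)$. At such a state, $dR$ has a point mass at each endpoint and $\omega$ has none. So they are independent, and reciprocity holds. Replacing $T(x,z)$ by $T(x,z)+\varepsilon z$ makes any state nondegenerate for small $\varepsilon\neq0$.

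**Lemma A.2.** *At a nondegenerate state, let $J$ be a finite union of closed intervals of $I$ that omits some endpoint.*

*(a) Every profile agrees on $J$ with a neutral profile.*

*(b) Let $V$ be a linear space of profiles containing all those supported outside $J$. If a profile $f$ is orthogonal to the neutral members of $V$, then $f-\alpha g$ is orthogonal to $V$ for some constant $\alpha$.*

*(c) If $f$ has mean zero and is orthogonal to every neutral $\hat\psi$ with $\partial_r\hat\psi=0$ on $J$, then $\int_0^rf(x,t)\,dt=0$ for all $(x,r)\notin J$.*

*Proof.* By the point mass and the positivity of $g$, the functionals $\omega$ and $dR$ remain independent on profiles supported outside $J$. This proves (a).

For (b), linear algebra gives $\langle f,\cdot\rangle=\alpha\omega+\gamma\,dR$ on $V$. Apply this to bounded profiles that equal one at the omitted endpoint and whose supports shrink to it. By (A.2), $\gamma=0$.

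For (c), take $V=\{\hat\psi:\partial_r\hat\psi=0\text{ on }J\}$. The constant profile gives $\alpha=0$. Members of $V$ approximate the indicator of $\{x\}\times[0,r]$. $\square$

For $i=(x,r)$, let $G_i=\int_0^rg_{(x,t)}\,dt$ be the cumulative weight. It is increasing in $r$.

#### A.4.2 Step 1: weights do not depend on responses

Proceed downward from $j=k$ to $j=2$. Assume that $g$ is independent of $w^l$ for $l>j$. Fix a nondegenerate state, and let $K$ be the derivative of $g$ with respect to $w^j$.

A reform changes $w^l$ by $w^{l+1}\delta_\varphi z$. By Lemma A.1, for any profile $n$ there are two economies whose data differ only in that $w^{j+1}$ is shifted by $-n/m$. They have the same $m$, $\omega$, and $dR$. Subtracting their reciprocity conditions gives

$$
\langle K(n\,\partial_r\hat\varphi),\hat\psi\rangle=\langle K(n\,\partial_r\hat\psi),\hat\varphi\rangle\quad\text{for neutral }\varphi,\psi. \tag{A.3}
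$$

Let $n$ be supported in a short interval $J$. By Lemma A.2(a), choose a neutral $\varphi$ with $\partial_r\hat\varphi=1$ on $J$. Then (A.3) shows that $Kn$ satisfies the hypothesis of Lemma A.2(c). So $DG_i[n]=0$ for $i\notin J$. By a partition of unity, $DG_i[n]=0$ whenever $n$ vanishes near $i$.

The feasible profiles $w^j$ form a convex set. Hence two of them that agree near $i$ give the same $G_i$.

Now take any feasible values $y$ and $\tilde y$ of $w^j$, and interior ranks $r<\tilde r$. A pointwise convex combination gives a feasible $y^*$ that agrees with $y$ near $(x,r)$ and with $\tilde y$ near $(x,\tilde r)$. Then

$$
G_{(x,r)}(y)=G_{(x,r)}(y^*)\le G_{(x,\tilde r)}(y^*)=G_{(x,\tilde r)}(\tilde y). \tag{A.4}
$$

Let $\tilde r\downarrow r$, and then interchange $y$ and $\tilde y$. It follows that $G$, and hence $g$, is independent of $w^j$. Continuity extends this to degenerate states. Thus $g=g(T,z,u)$.

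#### A.4.3 Step 2: at fixed revenue, weights do not depend on incomes

Fix a nondegenerate state and let $K=D_zg$. I first show that, for interior $i$,

$$
DG_i[n]=0\quad\text{if }n\text{ is revenue-preserving and vanishes near }i. \tag{A.5}
$$

Suppose first that $n$ is supported in a set $J$ as in Lemma A.2, with $i\notin J$. Take neutral $\varphi,\psi$ with $\partial_r\hat\varphi=1$ and $\partial_r\hat\psi=0$ on $J$. By varying $w^2$, we may replace $m$ with $m+\varepsilon n$ for small $\varepsilon$. This leaves $g$ and its derivatives unchanged. By (A.2) and $\langle\tau,n\rangle=0$, both reforms remain neutral. Subtracting the two reciprocity conditions gives $\langle Kn,\hat\psi\rangle=0$. Lemma A.2(c) now gives $DG_i[n]=0$.

In general, write $n=\sum_ln_l$, with each $n_l$ supported in a short interval that avoids $i$. Choose $\beta$ supported in a short interior interval avoiding $i$, with $\langle\tau,\beta\rangle=1$. Then $n=\sum_l(n_l-\langle\tau,n_l\rangle\beta)$, and the previous case applies to each term. This proves (A.5) at every nondegenerate state.

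Next I remove the requirement that $n$ vanish near $i=(x,r)$. Keep $\beta$ fixed. Let $\mathcal C$ be the convex set of profiles $y$ such that

$$
\|y-z\|_\infty<\varepsilon,\qquad\partial_ry>0,\qquad\partial_ry>\tfrac12\partial_rz\ \text{ on }\operatorname{supp}\beta.
$$

For small $\varepsilon$ and $s$, the revenue at $y+s\beta$ has $s$-derivative at least $1/2$. So each $y\in\mathcal C$ has a unique small correction $s(y)=O(\varepsilon)$ that restores the original revenue. Write $[y]=y+s(y)\beta$. The correction is smooth along smooth families. For small $\varepsilon$, every $[y]$ gives a nondegenerate state, and the weights at these states are bounded by one constant $C$.

Apply (A.5) along corrected segments in $\mathcal C$. For any interior $i'\notin\operatorname{supp}\beta$, it shows that $G_{i'}([y])$ depends only on the values of $y$ near $i'$.

Take $y,\tilde y\in\mathcal C$ with $y_i<\tilde y_i$. For small $\delta$, let $\chi$ be zero in the other groups, and in group $x$ let it rise monotonically from $0$ to $1$ strictly inside $(r-\delta,r+\delta)$. Put $y^*=(1-\chi)y+\chi\tilde y$. Then $y^*\in\mathcal C$, because the extra term $(\tilde y-y)\partial_r\chi$ in its slope is nonnegative. Therefore

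$$
\big|G_{(x,r+\delta)}([\tilde y])-G_{(x,r-\delta)}([y])\big|=\big|G_{(x,r+\delta)}([y^*])-G_{(x,r-\delta)}([y^*])\big|\le2C\delta.
$$

Letting $\delta\to0$ gives $G_i([y])=G_i([\tilde y])$. If $y_i=\tilde y_i$, compare both with a third profile. So $G_i([y])$ is constant on $\mathcal C$.

For revenue-preserving $n$, the path $[z+tn]$ has initial velocity $n$. Since $i$ was arbitrary, at every nondegenerate state

$$
D_zg[n]=0\quad\text{whenever }\langle\tau,n\rangle=0. \tag{A.6}
$$

#### A.4.4 Step 3: at fixed revenue, weights do not depend on the schedule

Fix a nondegenerate state and let $M=D_ug$. Let $\Lambda\varphi$ be the derivative of $g$ when $T$ changes by $\varphi$, $u$ is fixed, and $z$ adjusts to preserve revenue. By (A.6), the choice of adjustment does not matter. For neutral $\varphi$, we have $\delta_\varphi g=\Lambda\varphi-M\hat\varphi$. Define

$$
A(\varphi,\psi)=\langle\Lambda\varphi-M\hat\varphi,\hat\psi\rangle-\langle\Lambda\psi-M\hat\psi,\hat\varphi\rangle.
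$$

This skew form does not depend on $m$. Within $\ker\omega$, it vanishes on the hyperplane $\ker dR$ for every feasible $m$. By (A.2), the restrictions of these functionals $dR$ to $\ker\omega$ span an infinite-dimensional space. But a nonzero skew form that vanishes on a hyperplane $\ker\rho$ equals $\rho\wedge\alpha$ for some $\alpha$, and so can do this for at most two independent $\rho$. Hence

$$
A(\varphi,\psi)=0\quad\text{whenever }\omega(\varphi)=\omega(\psi)=0. \tag{A.7}
$$

Now let $z^t$ be a smooth path from $z$ that preserves revenue, with $T$ and $u$ fixed. I claim that $g$, $\Lambda$, and $M$ are constant along it for small $t$. Take $\beta$ with $\langle\tau,\beta\rangle=1$. For any reform $\varphi$ and profile $q$, the implicit function theorem gives $s(t,\varepsilon)$, with $s(t,0)=0$, such that

$$
(T+\varepsilon\varphi,\ z^t+s(t,\varepsilon)\beta,\ u+\varepsilon q)
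$$

has the original revenue. By (A.6), the weights at this state do not depend on $t$. Differentiating at $\varepsilon=0$ proves the claim.

Next I show that

$$
(\Lambda f)_i=0\quad\text{if the reform }f\text{ vanishes near }(x_i,z_i). \tag{A.8}
$$

By a partition of unity, assume that $f$ is supported in a short income interval $N$ of one group, with $(x_i,z_i)\notin N$.

If $\hat f=0$, then (A.7) makes $\Lambda f$ orthogonal to every profile of zero social cost. It is also orthogonal to constants, so $\Lambda f=0$.

Otherwise, $N$ meets the range of incomes and, being short, lies in the interior of $Z$. Choose a closed income interval $N'$ that avoids $N$ and $(x_i,z_i)$, together with a profile $\beta$ with $\langle\tau,\beta\rangle=1$ that is supported on agents whose incomes are interior to $N'$. Nondegeneracy makes this possible. For small $t$, the map $h_t=\mathrm{id}+tf$ is a diffeomorphism of incomes that preserves $N$. Put

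$$
z^t=h_t^{-1}(z)+s(t)\beta,
$$

where $s(t)$ holds revenue constant.

Choose $\varphi$ with $\varphi'=1$ on $N$ and $\varphi'=0$ on $N'$. Let $\psi$ be any reform that is constant outside a small neighborhood of $(x_i,z_i)$ disjoint from $N$ and $N'$. Add constants so that both reforms have zero social cost. For small $t$,

$$
(\varphi+tf)(z^t)=\varphi(z),\qquad\psi(z^t)=\psi(z).
$$

Apply (A.7) at $z^t$ to $(\varphi+tf,\psi)$, and at $z$ to $(\varphi,\psi)$. Since $g$, $\Lambda$, and $M$ are unchanged, subtraction gives $t\langle\Lambda f,\hat\psi\rangle=0$. As $\hat\psi$ is arbitrary near $i$ and $\Lambda f$ has mean zero, (A.8) follows.

For any $i$, there is a short revenue-preserving path from $z$ to a profile $\tilde z$ with $\tilde z_i\ne z_i$. Every reform is the sum of one that vanishes near $(x_i,z_i)$ and one that vanishes near $(x_i,\tilde z_i)$. The operator $\Lambda$ is the same at both states, so (A.8) implies $\Lambda=0$.

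Thus, at nondegenerate states, $g$ has zero derivative along every change $(\varphi,n)$ in $(T,z)$ that preserves revenue. At a degenerate state, apply this to the policy $T+\varepsilon z$ and the direction $(\varphi-\varepsilon\langle1,n\rangle,n)$, and let $\varepsilon\to0$.

Any two pairs $(T,z)$ with the same revenue can be joined by a line segment, with a constant added to $T$ along the way to preserve revenue. Therefore $g=g(u;R)$. Also, (A.7) becomes

$$
\langle Mq,\tilde q\rangle=\langle M\tilde q,q\rangle\quad\text{whenever }\langle g,q\rangle=\langle g,\tilde q\rangle=0. \tag{A.9}
$$

#### A.4.5 Step 4: constructing the social welfare function

This step adapts the classical construction of a utility function from integrable marginal rates of substitution (see Debreu 1972). Fix $R$ and suppress it. For a profile $u$, solve

$$
\frac{dh}{dt}=-\langle g(tu+h(t)),u\rangle,\qquad h(1)=0,
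$$

where $h(t)$ is a scalar. The weights are positive and have mean one, so the right side is bounded by $\|u\|_\infty$. Hence the solution exists on $[0,1]$. Define $W(u)=h(0)$.

Let $u$ depend smoothly on $\theta$. Then so does $h$. Put $q=tu+h$ and $b=\langle g(q),q_\theta\rangle$. By construction, $\langle g(q),q_t\rangle=0$. Differentiating this identity in $\theta$ gives

$$
b_t=\langle Mq_t,q_\theta\rangle-\langle Mq_\theta,q_t\rangle.
$$

Both $q_t$ and $q_\theta-b$ are orthogonal to $g$, and $Mq_t$ has mean zero. So (A.9) yields $b_t=-b\,\langle M1,q_t\rangle$. Finally, $b(0)=dW/d\theta$ and $b(1)=\langle g(u),u_\theta\rangle$. Hence (4) holds with

$$
\lambda(u)=\exp\int_0^1\langle M1,q_t\rangle\,dt,
$$

which depends only on $u$. $\square$

### A.5 Proof of Proposition 1

Consider the profiles $e$ for which $\omega\wedge d\omega\wedge dR\ne0$ at $T$ on some four reforms. By Lemma 1, they yield cycles. By (1), (2), and the bound on $D_zg$, they form a uniformly open set.

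If this set is not dense, reciprocity holds on an open set of profiles $m$. That is all the proof of (A.5) uses at the given state, so (A.5) holds there.

Take a revenue-preserving $n$ and an interior $i=(x,r)$, and choose $\beta$ as in Step 2. Let $\chi_\delta$ take values in $[0,1]$, equal one near $i$, and be supported within $\delta$ of $i$. Put $n_\delta=\chi_\delta n-\langle\tau,\chi_\delta n\rangle\beta$. Apply (A.5) to $n-n_\delta$ at $i$, and to $n_\delta$ at $(x,r-2\delta)$. This gives

$$
DG_i[n]=\int_{r-2\delta}^rD_zg[n_\delta](x,t)\,dt=O(\delta).
$$

So $D_zg[n]=0$ for every revenue-preserving $n$, contrary to assumption. $\square$

### A.6 Proof of Theorem 4

Since $\delta_\varphi u=-p\hat\varphi$, sufficiency follows from (4). For necessity, assume consistency.

#### A.6.1 States

For $2\le j+l\le k$, let

$$
w_i^{j,l}=\big(\partial_z+(1-\tau_i)\partial_c\big)^j\partial_c^lU_i(c_i,z_i),
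$$

where $\tau_i$ is treated as a constant. A state is $(T,z,u,p,w)$. Direct calculation gives $w^{2,0}=-p(S_z+SS_c)$ and $w^{1,1}=-pS_c$. The restrictions on $(p,w)$ are $p>0$ and $-w^{2,0}/p>\max\{0,-T''\}$.

Every such state can be realized, with arbitrary derivatives of order $k+1$. To see this, let $\tilde U_i$ be the prescribed Taylor polynomial and $\tilde S$ its marginal rate of substitution. Use the coordinate $y=c-z+T_i(z)$, and put $\tilde\sigma(y,z,i)=\log[\tilde S/(1-T_i')]$ near the chosen bundles. The construction in Lemma A.1 extends $\tilde\sigma(0,z,i)$ to a function $\sigma^0$ that satisfies (A.1) everywhere. Let $\chi$ be a compactly supported cutoff equal to one near zero, and set

$$
\sigma=\sigma^0+\chi\Big(\frac{z-z_i}\delta\Big)\chi\Big(\frac y{\delta^2}\Big)\big[\tilde\sigma(y,z,i)-\tilde\sigma(0,z,i)\big],\qquad S=(1-T')\exp\sigma.
$$

The added term has $z$- and $r$-derivatives of order $\delta$ and a bounded $y$-derivative. On its support, $\sigma=O(\delta)$. So, for small $\delta$, we have $\sigma_r<0$ and

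$$
\frac{S_z+SS_c}S=-\frac{T''}{1-T'}+\sigma_z+(1-T')(\exp\sigma-1)\sigma_y>0.
$$

The policy $T$ is regular, because $\sigma=\sigma^0$ at $y=0$.

Since $S$ is smooth and bounded, solutions of $dc/dz=S$ extend across $Z$. Define $U_i$ to be constant along them. On the line $z=z_i$, let it be a smooth function of $(c,i)$ with positive $c$-derivative that agrees with $\tilde U_i$ near $c_i$. Then $U_i=\tilde U_i$ near the chosen bundle, as required.

The first-order condition now gives

$$
\delta_\varphi z=-e(\varphi'-S_c\hat\varphi)=-m\nabla\hat\varphi,\qquad\nabla\hat\varphi:=\partial_r\hat\varphi-(S_c\,\partial_rz)\hat\varphi,
$$

where $e=1/(T''-w^{2,0}/p)$ and $m=e/\partial_rz$. The point masses of $dR$ are unchanged. So reciprocity and parts (a) and (b) of Lemma A.2 still hold at nondegenerate states.

#### A.6.2 Weights do not depend on $w$

Eliminate the $w^{j,l}$ in decreasing order of $j+l$ and, for a given sum, in decreasing order of $j$. A reform changes these profiles by

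$$
\delta_\varphi w^{j,l}=w^{j+1,l}\delta_\varphi z-w^{j,l+1}\hat\varphi-j\,w^{j-1,l+1}\delta_\varphi\tau.
$$

When $w^{j,l}$ is reached, $w^{j+1,l}$ enters the change of no other remaining coordinate. Nor does it affect $m$, $\nabla$, $\omega$, or $dR$. So, at a nondegenerate state, subtraction gives (A.3) with $\nabla$ in place of $\partial_r$, where $K$ is the derivative of $g$ with respect to $w^{j,l}$.

Let $E=\exp\int_0^rS_c\,\partial_rz$, so that $\nabla(Eh)=E\,\partial_rh$. Define

$$
\alpha(n)=\frac{\langle Kn,E\rangle}{\langle g,E\rangle},\qquad\vartheta_i(n)=\frac{\int_0^r(Kn-\alpha(n)g)E}{\langle g,E\rangle},\qquad\tilde G_i=\frac{\int_0^rgE}{\langle g,E\rangle},
$$

where the integrals run over ranks in group $x$.

Let $n$ be supported in a short interval $J$, and choose a neutral $\varphi$ with $\nabla\hat\varphi=1$ on $J$. Apply Lemma A.2(b) to $Kn$, with $V=\{Eh:\partial_rh=0\text{ on }J\}$. Taking $h=1$ identifies the constant as $\alpha(n)$. Taking $h$ close to an indicator gives $\vartheta_i(n)=0$ for $i\notin J$. Hence $\vartheta_i(n)=0$ whenever $n$ vanishes near $i$.

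The difference $D\tilde G_i[n]-\vartheta_i(n)$ arises only from the change in $E$. That change is zero unless $(j,l)=(1,1)$, in which case $D\log E[n]=-\int_0^rn\,\partial_rz/p$. Since $0\le\tilde G_i\le1/\pi_x$,

$$
|D\tilde G_i[n]-\vartheta_i(n)|\le C\|n\|_{L^1}, \tag{A.10}
$$

with $C$ independent of the value of $w^{j,l}$. So, for two values $y,\tilde y$ of $w^{j,l}$ that agree near $i$,

$$
|\tilde G_i(y)-\tilde G_i(\tilde y)|\le C\|y-\tilde y\|_{L^1}.
$$

The splicing argument (A.4) extends this bound to all feasible $y,\tilde y$. Indeed, $\tilde G$ is increasing in rank, and the splice satisfies $\|y-y^*\|_{L^1}+\|y^*-\tilde y\|_{L^1}=\|y-\tilde y\|_{L^1}$.

With (A.10), it follows that $|\vartheta_i(n)|\le2C\|n\|_{L^1}$ for all $n$. Profiles vanishing near $i$ are dense in $L^1$, so $\vartheta_i=0$. As $i$ is arbitrary, $Kn=\alpha(n)g$. Taking means gives $K=0$. Continuity covers degenerate states, and induction gives $g=g(T,z,u,p)$.

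#### A.6.3 Weights are proportional to marginal utility

Fix $p$ and apply Theorem 3 to economies with $U_i=p_i(c-v_i(z))$. This shows that $g=g(u,p;R)$. It also shows that $q\mapsto D_ug[pq]$ has the symmetry (A.9), and that $g^0=g(\cdot,1;R)$ arises from a Bergson–Samuelson social welfare function.

Return to a general nondegenerate state, and put $b=w^{0,2}/p$. Then $\delta_\varphi p=-p(S_c\delta_\varphi z+b\hat\varphi)$. The last integral in (2) equals $\int gS_c(\hat\psi\,\delta_\varphi z-\hat\varphi\,\delta_\psi z)\,d\mu$. Define

$$
Ln=D_pg[pn]-gn.
$$

The terms in $D_ug$ cancel by symmetry, so reciprocity becomes

$$
\langle L(S_c\delta_\varphi z+b\hat\varphi),\hat\psi\rangle=\langle L(S_c\delta_\psi z+b\hat\psi),\hat\varphi\rangle\quad\text{for neutral }\varphi,\psi. \tag{A.11}
$$

The profiles $S_c$ and $b$ can be chosen freely without changing $L$.

First take $S_c=0$ and $b$ supported in a short closed interval $J$. Choose neutral reforms with $\hat\varphi=1$ and $\hat\psi=0$ on $J$. Lemma A.2(b) shows that $Lb$ is a multiple of $g$ outside $J$. Subtract that multiple to obtain $L_Jb$, which is linear in $b$ and supported in $J$.

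Whenever $S_c$ and $b$ are supported in $J$, we may replace $L$ by $L_J$ in (A.11), because neutral profiles are orthogonal to $g$. Both sides then depend only on the restrictions of $\hat\varphi$ and $\hat\psi$ to $J$. By Lemma A.2(a), the resulting identity holds for all reforms.

Let $\chi$ be supported in $J$ and equal to one on a subinterval $J'$, and put $\ell=L_J\chi$. For $n$ supported in $J'$, use the identity with $S_c=0$, first with $b=n$ and then with $b=\chi$:

$$
\langle L_Jn,\hat\psi\rangle=\langle L_J(n\hat\psi),1\rangle=\langle\ell,n\hat\psi\rangle.
$$

Thus $L_Jn=\ell n$. Now use the identity with $b=0$, $S_c=n$, and $\hat\varphi=1$. It reduces to

$$
\int\ell\,n\,m\,\partial_r\hat\psi\,d\mu=0\quad\text{for all }\hat\psi.
$$

So $L_Jn=0$. By a partition of unity, $Ln$ is a multiple of $g$ for every profile $n$.

Therefore $D_p\log g_i[pn]-n_i$ is the same for all $i$. It follows that the ratio $(g_i/p_i)/(g_{i'}/p_{i'})$ does not depend on $p$, for any two agents $i$ and $i'$. Comparing with $p=1$ and normalizing gives $g=p\,g^0/\langle p,g^0\rangle$. $\square$
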